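# Circular Proofs with Size Contracts: A Local Validity Condition Beyond the Guard Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recursive session-typed processes correspond to circular derivations in linear logic, and a validity condition is needed to exclude endless internal communication. Derakhshan and Pfenning gave a local condition for subsingleton logic that accepts a proper subset of the programs satisfying the guard condition of Fortier and Santocanale. We give a local condition that accepts a proper superset. It applies to all of multiplicative-additive linear logic with nested least and greatest fixed points, and it carries size information across cuts by means of contracts on process interfaces. We prove that the condition is decidable in polynomial time, with all annotations inferred, and that it guarantees strong progress under every schedule. It also subsumes the thread condition whenever no recursive type recurs through both components of a pair.

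## Introduction

The Curry–Howard reading of linear logic takes propositions to session types, proofs to processes, and cut reduction to communication [CP10, Wad12]. Recursive processes then correspond to circular derivations. Such derivations need not be proofs, and the processes may communicate among themselves forever. A validity condition should ensure *strong progress*: after finitely many steps, a configuration is empty or waits on an external channel.

Fortier and Santocanale [FS13] obtained cut elimination for singleton logic from a condition on cycles, the *FS guard condition*. Baelde, Doumane and Saurin [BDS16] generalized it to the *thread condition* for multiplicative-additive linear logic with fixed points (μMALL). Checking the thread condition is PSPACE-complete [Dou17, NST19]. Both conditions are global.

Derakhshan and Pfenning [DP22] designed a condition for subsingleton logic that inspects one definition at a time. Their main theorem states that it implies the FS guard condition, and they deduce strong progress. They exhibit a binary counter that both conditions reject. They leave two problems for future work: relating the input and output sizes of a process so as to handle more cuts, and going beyond the subsingleton fragment. Bouncing threads [BDKS22] admit some cuts inside cycles, but that criterion is undecidable, and its bounded versions were shown decidable only for the multiplicative fragment.

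In this paper we address both problems with one condition, *size validity*. Call a signature *non-forking* if no recursive type recurs through both components of a pair. Subsingleton signatures are non-forking, as are those of lists and streams of non-forking data. Those of binary trees are not.

**Main Theorem.** *For recursive programs typed in μMALL:*

1. *Every sequence of internal steps of a size-valid program is finite, and strong progress holds (Corollary 8.5).*
2. *Size validity is local and compositional. It is decidable in polynomial time without annotations (Proposition 5.4, Theorem 6.1).*
3. *Over a non-forking signature, the thread condition implies size validity. In particular, every program satisfying the FS guard condition is size-valid. The converse fails already in subsingleton logic (Theorem 7.2, Corollary 7.3).*

For subsingleton programs we therefore have

> locally valid in the sense of [DP22] ⊊ FS-guarded ⊊ size-valid,

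and the largest of these classes is still local and polynomial. Since the guard condition may fail, we cannot appeal to existing cut elimination theorems, and we prove termination directly.

Sections 1 and 2 fix the calculus, and Section 3 presents two programs that motivate the condition. Sections 4 and 5 define it, and Section 6 gives the algorithm. Section 7 compares it with the guard and thread conditions. Section 8 proves strong progress. Section 9 discusses limitations and forking signatures, and Section 10 discusses related work.

## 1. Linear Logic with Fixed Points

Types are given by

$$A,B ::= \oplus\{\ell:A_\ell\}_{\ell\in L}\mid \&\{\ell:A_\ell\}_{\ell\in L}\mid A\otimes B\mid A ⅋ B\mid 1\mid\bot\mid t,$$

where $L$ is finite. A finite signature defines each variable by $t=^i_\mu A$ or $t=^i_\nu A$. The subscript is the *polarity* of $t$, and $i\in\{1,\dots,n\}$ is its *priority*. Smaller numbers denote higher priorities. Duality $A^\perp$ exchanges $\oplus$ with $\&$, $\otimes$ with ⅋, and $1$ with $\bot$. The variable $t^\perp$ has the same priority as $t$, the opposite polarity, and the dual body.

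A *move* is a type together with a message it permits. Each move has a list of *successor* types.

- A choice type has one move for each label $\ell$, with successor $A_\ell$.
- $A\otimes B$ and $A ⅋ B$ have one move each, with successors $A$ and $B$.
- $1$ and $\bot$ have one move each, with no successor.
- A variable has one move, its *unfolding*, whose successor is its body.

Each move $a$ of $A$ has a dual move $a^\perp$ of $A^\perp$.

The vertices of the *type graph* are the types occurring in the signature and the program, together with their subexpressions and duals. There is an edge for each move and each entry in its list of successors. Every closed walk contains an unfolding.

We assume that two variables with equal priority in the same strongly connected component have equal polarity. The signatures of [DP22], extended with duals, satisfy this. A closed walk then has a *dominant* priority and polarity, those of its highest-priority unfolding. So does an infinite walk, using the unfoldings that occur infinitely often.

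**Definition 1.1.** A signature is *non-forking* if no type $A ⅋ B$ lies in the same strongly connected component of the type graph as both $A$ and $B$.

## 2. Processes and Their Synchronous Semantics

In the judgment $P\vdash\Delta$, the context $\Delta$ assigns types to distinct names, the *ports* of $P$.

| Process | Context | Premises |
|---|---|---|
| $x\leftrightarrow y$ | $x:A,\ y:A^\perp$ | |
| $P\parallel_z Q$ | $\Delta_1,\Delta_2$ | $P\vdash\Delta_1,z:A$ and $Q\vdash\Delta_2,z:A^\perp$ |
| $X(\vec x)$ | $\vec x:\vec A$ | $X$ is declared with types $\vec A$ |
| $x.k;P$ | $\Delta,x:\oplus\{\ell:A_\ell\}$ | $P\vdash\Delta,x:A_k$ |
| $\mathsf{case}\ x\,(\ell\Rightarrow P_\ell)$ | $\Delta,x:\&\{\ell:A_\ell\}$ | $P_\ell\vdash\Delta,x:A_\ell$ for all $\ell$ |
| $x.\mathsf{unf};P$ | $\Delta,x:t$ | $P\vdash\Delta,x:A$, where $A$ is the body of $t$ |
| $\mathsf{send}\ x\,(y.P,\ z.Q)$ | $\Delta_1,\Delta_2,x:A\otimes B$ | $P\vdash\Delta_1,y:A$ and $Q\vdash\Delta_2,z:B$ |
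| $\mathsf{recv}\ x\,(y,z);P$ | $\Delta,x:A ⅋ B$ | $P\vdash\Delta,y:A,z:B$ |
| $\mathsf{close}\ x$ | $x:1$ | |
| $\mathsf{wait}\ x;P$ | $\Delta,x:\bot$ | $P\vdash\Delta$ |

The first three forms are the forwarder, the cut and the call. The others are *actions on* $x$. An action performs a move of the type of $x$, and in its continuations the *successor ports* take the place of $x$. The subsingleton judgment $x:A\vdash P::(y:B)$ of [DP22] is our $P\vdash x:A^\perp,y:B$.

A *program* is a finite set of well-typed definitions $X(\vec x)=P$, given with the types of all ports. Its *call graph* has the process variables as vertices. It has one edge $X\to Y$ for each occurrence of a call to $Y$ in the body of $X$. Each edge determines a path from the root of that body to the call.

A *configuration* is a finite forest of processes joined by *internal* channels. The remaining ports are *external* channels. There are four kinds of internal step, allowed anywhere in a configuration.

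- A call is replaced by the body of its definition.
- A cut is replaced by its two premises, joined by a fresh channel.
- A forwarder is removed, and its two channels are identified.
- Two actions on the same channel perform dual moves and are replaced by their continuations. Corresponding successor ports are joined.

In an *external* step, an action on an external channel performs one of its moves alone, and its successor ports are external.

These steps preserve typing and acyclicity. On subsingleton configurations the internal steps are those of [DP22]. A connected configuration arises from a single process by executing cuts, so we let every *run* start from a single well-typed process.

**Lemma 2.1 (Progress).** *A nonempty configuration with no internal step contains an action on an external channel.*

*Proof.* All its processes are actions. A component with $s$ processes has $s-1$ internal channels. If all its processes acted on internal channels, two would act on the same one. Their types are dual, so they could communicate. ∎

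## 3. Recursion Through Cuts

An infinite walk in the call graph spells out an infinite branch of the typing derivation. A *thread* follows a port along the branch from some point on. When the port is acted on, the thread passes to a successor port. A thread is *valid* if it contains infinitely many unfoldings and its dominant polarity is $\nu$. The *thread condition* requires a valid thread on every infinite walk.

For subsingleton programs, the FS guard condition [DP22, §11] reads as follows in our notation. On every closed walk of the call graph, the left or the right port is carried all the way round, is unfolded, and has dominant polarity $\nu$.

This implies the thread condition. Given an infinite walk, apply the guard condition to a closed walk that uses exactly the edges occurring infinitely often.

**Example 3.1.** The following is the counter of [DP22, §13]. The types are

$$\mathsf{ctr}=^1_\nu\&\{inc:\mathsf{ctr},\ val:\mathsf{bin}\},\qquad \mathsf{bin}=^2_\mu\oplus\{b0:\mathsf{bin},\ b1:\mathsf{bin},\ end:1\},$$

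with $x:\mathsf{ctr}^\perp$ and $y:\mathsf{ctr}$.

```
Empty(y)  = y.unf; case y (inc ⇒ Empty(z) ∥z Bit1(z,y)
                         | val ⇒ y.unf; y.end; close y)
Bit0(x,y) = y.unf; case y (inc ⇒ Bit1(x,y)
                         | val ⇒ y.unf; y.b0; x.unf; x.val; x ↔ y)
Bit1(x,y) = y.unf; case y (inc ⇒ x.unf; x.inc; Bit0(x,y)
                         | val ⇒ y.unf; y.b1; x.unf; x.val; x ↔ y)
```

No thread survives the loop from `Empty` to itself, because $y$ is handed to `Bit1`. However, `Bit1` passes on at most as many requests as it receives.

**Example 3.2.** Let $\mathsf{nat}=^1_\mu\oplus\{zero:1,\ succ:\mathsf{nat}\}$. The process `F` divides its input and recurses on both parts. Inputs have type $\mathsf{nat}^\perp$. The output of `Split` has type $\mathsf{nat}\otimes\mathsf{nat}$, and the other outputs have type $\mathsf{nat}$.

```
Zero(y)      = y.unf; y.zero; close y
Add(x1,x2,y) = x1.unf; case x1 (zero ⇒ wait x1; x2 ↔ y
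                              | succ ⇒ y.unf; y.succ; Add(x1,x2,y))
Split(x,y)   = x.unf; case x
   (zero ⇒ wait x; send y (u.Zero(u), v.Zero(v))
  | succ ⇒ Split(x,w) ∥w recv w (x1,x2);
           send y (u.(u.unf; u.succ; x2 ↔ u), v.(x1 ↔ v)))
F(x,y)       = x.unf; case x
   (zero ⇒ wait x; Zero(y)
  | succ ⇒ Split(x,w) ∥w recv w (x1,x2);
           (F(x1,y1) ∥y1 (F(x2,y2) ∥y2 Add(y1,y2,y))))
```

No thread survives a recursive call of `F`. The missing fact is that the two outputs of `Split` are together no larger than its input.

## 4. Size Contracts

A *weight* is a function from moves to $\mathbb N$. Weights, and families of weights, are compared pointwise. A *threshold* is a number $j\in\{1,\dots,n+1\}$. A *$j$-reset* is a $\mu$-unfolding of priority $i<j$. Informally, the size of a channel is the total weight of its future moves, up to the next reset. Definition 8.1 makes this precise.

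A *contract* for a process is a tuple $\langle m,q,p,k\rangle$. It consists of a *target* port $m$, a weight $q$, a weight $p_x$ for each other port $x$, and a budget $k\in\mathbb N$. It promises that the $q$-size of $m$, as seen by the partner, exceeds the total $p$-size of the other ports by at most $k$.

A *table* is a partial map assigning to a pair $(X,m)$ a contract for $X$ with target $m$.

**Definition 4.1.** Fix a threshold $j$ and a table. A process *meets* $\langle m,q,p,k\rangle$ according to the following rules. Throughout, $p$ is restricted to the ports of the subterm concerned.

**(C1)** For $m\leftrightarrow x$, we require $q\le p_x$.

**(C2)** For a call, the table must have an entry $\langle m,q',p',k'\rangle$ for the callee, after renaming, with $q\le q'$, $p'\le p$ and $k'\le k$.

**(C3)** For a cut on $z$, let $P$ be the premise containing $m$ and $Q$ the other premise. There must be a weight $r$ and budgets with $k_1+k_2\le k$ such that $P$ meets $\langle m,q,(p,z\mapsto r),k_1\rangle$ and $Q$ meets $\langle z,r,p,k_2\rangle$.

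**(C4)** For an action on $x\ne m$ and each move $a$ it can perform, the continuation containing $m$ must meet $\langle m,q,p',k+p_x(a)\rangle$. Here $p'$ agrees with $p$ on the old ports. It gives the successor ports weight $0$ if $a$ is a $j$-reset or a $\otimes$-move, and weight $p_x$ otherwise.

**(C5)** For an action on $m$ and each move $a$ it can perform, put $b=a^\perp$.

- If $b$ is a $j$-reset or has no successor, we require $q(b)\le k$.
- If $a$ is a ⅋-move, we require $q=0$.
- Otherwise each successor port $m_i$ lies in its own continuation. That continuation must meet $\langle m_i,q,p,k_i\rangle$, for budgets with $q(b)+\sum_i k_i\le k$.

A table is *$j$-consistent* if, for each entry, the body of the corresponding definition meets that entry under the table.

Consider the *zero table*, which is total and has all weights and budgets equal to $0$. By structural induction, every process meets every contract with $q=0$ under it. In particular it is $j$-consistent for every $j$.

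## 5. A Local Validity Condition

Contracts compare sizes. To obtain termination we also need sizes that are finite.

**Definition 5.1.** An edge of the type graph is *$j$-critical* if it lies on a closed walk with dominant polarity $\mu$ and dominant priority $d\ge j$. A weight $p$ is *$j$-admissible for* $A$ if, for every $j$-critical edge reachable from $A$:

1. $p$ vanishes on the move of that edge; and
2. if the edge leads from a ⅋-type to one of its components, then $p$ vanishes on every move of every type reachable from the other component.

A *level* for $X$ is a triple $(j,p,h)$. Here $j$ is a threshold, $h\in\mathbb N$, and $p$ assigns to each port of $X$ a weight that is $j$-admissible for its type.

Let $e:X\to Y$ be an edge of the call graph. Take levels $(j,p^X,h^X)$ and $(j,p^Y,h^Y)$ with the same threshold. Starting from $(p,h)=(p^X,h^X)$, update this pair along the path of $e$ by the rules below. Ports that are left behind are dropped, and $h$ may become negative.

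**(S1)** On passing an action that performs the move $a$ on $x$, add $p_x(a)$ to $h$. Give the successor ports weight $0$ if $a$ is a $j$-reset, and weight $p_x$ otherwise.

**(S2)** On entering one premise of a cut on $z$, choose a $j$-consistent table and a contract $\langle z,r,p,k\rangle$ that the *other* premise meets under it. Subtract $k$ from $h$, and give $z$ weight $r$.

The edge is *weak* for the two levels if the choices can be made so that $p^Y\le p$ and $h^Y\le h$ at the call, after renaming. It is *strict* if they can be made so that, in addition, $h^Y<h$. The zero table always permits $r=0$ and $k=0$ in (S2). We call this the *trivial choice*.

**Definition 5.2.** A *ranking* assigns to each process variable a list of levels, all lists having the same length. An edge is *decreasing* if it is strict for the levels at some position and weak at all earlier positions. A program is *size-valid* if it has a ranking for which every edge is decreasing.

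Under trivial choices, an edge is weak for levels $(1,0,c^X)$ and $(1,0,c^Y)$ when $c^Y\le c^X$, and strict when $c^Y<c^X$. Such levels express an order on process variables.

**Example 5.3.** Both programs of Section 3 are size-valid. We use threshold $1$, so there are no resets.

*The counter.* Let $\omega$ be $1$ on the unfolding of $\mathsf{ctr}$ and $0$ elsewhere. It is admissible, because a closed walk through that unfolding has dominant polarity $\nu$. Give `Bit0` and `Bit1` the contract $\langle x,\omega,y\mapsto\omega,0\rangle$. This table is consistent: the first action earns $1$, and each branch spends at most $1$.

Give each definition a single level, with weight $\omega$ on $y$, weight $0$ on $x$, and $h=0$. At the recursive call of `Empty`, the contract of `Bit1` gives $z$ weight $\omega$ at no cost. At the other calls, $y$ retains weight $\omega$. Every call is reached with $h=1$, so every edge is strict.

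*Divide and conquer.* Let $\omega$ be $1$ on the move $succ$ of the body of $\mathsf{nat}^\perp$ and $0$ elsewhere. No critical edge is reachable from $\mathsf{nat}^\perp$. The contracts $\langle y,\omega,x\mapsto\omega,0\rangle$ for `Split` and $\langle y,\omega,\emptyset,0\rangle$ for `Zero` form a consistent table.

Use a first level to place `F` above `Split` and `Add`, and these above `Zero`. In a second level, put weight $\omega$ on the first ports of `F`, `Split` and `Add`, with all other weights and constants $0$. In `F`, the contract of `Split` gives $w$ weight $\omega$, which $x_1$ and $x_2$ inherit. Every recursive call is reached with $h=1$.

**Proposition 5.4.** *Size validity is local: a ranking and its tables can be checked one definition at a time, using only the types, levels and table entries of the process variables involved. It is also compositional. A union of size-valid programs over the same signature with disjoint process variables is size-valid. It remains so after adding a definition that calls only existing ones.*

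*Proof.* Rules (C1)–(C5) and (S1)–(S2) never inspect the body of a callee, and consistency is checked entry by entry.

For a union, extend all weights by $0$ to new moves and pad the lists with $(1,0,0)$. Admissibility is unaffected, since it depends only on reachable types. For a new definition, prefix its list with $(1,0,1)$ and all other lists with $(1,0,0)$. ∎

## 6. Inferring Contracts and Rankings

Let $H$ be a strongly connected subgraph of the call graph with at least one edge. A *descent on* $H$ assigns levels with a common threshold to its vertices, so that all edges of $H$ are weak and at least one is strict.

Consider the following procedure, started on the call graph with empty lists.

1. Number the strongly connected components so that edges between components lead to smaller numbers. Append $(1,0,c)$ to the list of each vertex in component $c$.
2. For each component $H$ that has an edge, find a descent on $H$, and reject if there is none. Append its levels and delete a nonempty set of its strict edges. Apply the procedure to what remains of $H$.

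At the end, pad the lists with $(1,0,0)$.

**Theorem 6.1.** *The following are equivalent:*

1. *The program is size-valid.*
2. *Every strongly connected subgraph with an edge has a descent.*
3. *The procedure accepts.*

*The procedure can be run in polynomial time, and it produces a ranking and tables of polynomial size.*

*Proof.* (1 ⇒ 2) Each edge of $H$ has a position witnessing that it is decreasing. At the least of these positions, all edges of $H$ are weak and one is strict. The thresholds at that position agree along edges, hence throughout $H$.

(2 ⇒ 3) This is immediate.

(3 ⇒ 1) While an edge remains inside a component, its two endpoints receive levels at the same positions, and it is weak for them. Eventually it is either deleted or joins two different components. In both cases it is strict at the corresponding position.

For the running time, note that each descent deletes an edge. So it suffices to find a descent with a given threshold $j$ in polynomial time.

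An edge of the type graph is $j$-critical exactly when the following holds for some $d\ge j$. After all unfoldings of priority $i<d$ are removed, the edge lies in a strongly connected component containing a $\mu$-unfolding of priority $d$. Admissibility therefore amounts to a polynomial-time computable list of equations $p_x(a)=0$.

Introduce nonnegative unknowns for the levels. For each edge $e$ of $H$ and each cut on its path, introduce unknowns for a contract and a separate table.

Which clause of Definition 4.1 applies, and which entries it consults, depends only on $j$ and the program text. We include exactly the entries consulted directly or through other entries. A consistent table remains consistent when restricted to these. Checking one contract visits each subterm at most once and introduces one new weight for each cut. We thus have polynomially many unknowns, subject to homogeneous linear constraints.

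Finally, introduce $s_e\ge0$ for each edge. Require $p^Y\le p$ and $h^Y+s_e\le h$ at its call, and require $\sum_e s_e\ge1$.

A descent solves this linear program. Conversely, clearing denominators in a rational solution gives a descent in which every edge with $s_e>0$ is strict. Linear programming finds a solution of polynomial bit length in polynomial time, if one exists. ∎

## 7. Size Validity and Guard Conditions

In this section the signature is non-forking. A thread, or a segment of one, is *steady* if all its types lie in one strongly connected component of the type graph. Every infinite thread has a steady tail.

Let $e:X\to Y$ be an edge of the call graph and $x$ a port of $X$. By Definition 1.1, at most one steady segment starts at $x$ and follows the path of $e$ to the call. Write $f_e(x)$ for the port of $Y$ at which it arrives. The partial map $f_e$ is injective, because every port has at most one predecessor.

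For a strongly connected subgraph $H$ with an edge, define a graph $H^*$ on the pairs $(X,x)$ with $X$ in $H$. It has an edge $(X,x)\to(Y,f_e(x))$ for each $e:X\to Y$ in $H$ with $f_e(x)$ defined.

A strongly connected component $K$ of $H^*$ is *closed* if, for each $(X,x)\in K$ and each $e:X\to Y$ in $H$, the port $f_e(x)$ is defined and $(Y,f_e(x))\in K$. A closed component is *productive* if its segments contain an unfolding, and the highest-priority unfolding on them has polarity $\nu$.

**Lemma 7.1.** *If every infinite walk in $H$ has a valid thread, then $H^*$ has a productive component.*

*Proof.* Suppose it has none. From any vertex of $H^*$ we can reach a component with no outgoing edges. That component is either closed or contains a pair on which some $f_e$ is undefined.

We build an infinite walk in $H$ in stages. A steady thread starting at the root of a body is determined by a position in the walk and a port. There are countably many such pairs, and we schedule each of them for infinitely many stages.

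At each stage, first append one edge to the walk. If the scheduled thread has started and is still alive, extend the walk until that thread dies or enters a closed component. In the latter case, extend it further until the thread crosses an unfolding of the highest priority in that component, if there is one.

Any steady thread that survives forever eventually stays in a closed component. There it is either never unfolded or has dominant polarity $\mu$. Hence the walk has no valid thread, a contradiction. ∎

**Theorem 7.2.** *Over a non-forking signature, every program satisfying the thread condition is size-valid.*

*Proof.* By Theorem 6.1 it suffices to find a descent on each $H$. Let $K$ be a productive component, and let $j$ be its highest priority. Let $S$ be the component of the type graph containing the types of $K$.

Let $\omega$ be $1$ on the unfoldings of the variables of priority $j$ in $S$, and $0$ elsewhere. All these variables have polarity $\nu$. Give $X$ the level $(j,p^X,0)$, where $p^X_x=\omega$ if $(X,x)\in K$ and $p^X_x=0$ otherwise.

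We first check that $\omega$ is $j$-admissible for each $A\in S$.

1. A closed walk through an unfolding weighted by $\omega$ has dominant priority $d\le j$. If $d=j$, its dominant polarity is $\nu$. So the edge of such an unfolding is not $j$-critical.
2. Suppose that a critical edge from $B ⅋ C$ to one component is reachable from $A$, and that $S$ is reachable from the other component. Then $B ⅋ C$ and the other component lie in $S$. The first component lies in $S$ too, because the edge is on a closed walk. This contradicts Definition 1.1.

Now put $K_X=\{x:(X,x)\in K\}$. Each edge $e:X\to Y$ of $H$ injects $K_X$ into $K_Y$. Since $H$ is strongly connected, these sets have equal cardinality, and the injections are bijections.

Follow the path of $e$, making trivial choices at cuts. The segments starting in $K_X$ contain no $j$-reset, so they keep weight $\omega$. They arrive at all of $K_Y$. Thus $p^Y\le p$ and $h\ge0$ at the call, and $e$ is weak. If one of these segments contains an unfolding of priority $j$, then $h>0$ and $e$ is strict. By the choice of $j$, this happens for some $e$. ∎

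**Corollary 7.3.** *Size validity is strictly more permissive than the FS guard condition, and hence than the condition of [DP22].*

*Proof.* Subsingleton signatures contain no ⅋, and the guard condition implies the thread condition. Strictness follows from Examples 3.1 and 5.3. Local validity in the sense of [DP22] implies the guard condition by the main theorem of that paper. ∎

**Corollary 7.4.** *Over non-forking signatures, the thread condition itself is decidable in polynomial time.*

*Proof.* Run the procedure of Section 6 using only descents from productive components, which are found by graph search. Delete the edges on which a segment of $K$ unfolds priority $j$. If the procedure rejects, the thread condition fails by Lemma 7.1.

Suppose it accepts, and consider an infinite walk. Let $H$ be the last component in the recursion that contains all edges used infinitely often. One of those edges was deleted from $H$.

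Once the walk stays in $H$, the finitely many threads starting in $K$ survive forever and cover $K_X$ at each vertex $X$. One of them therefore unfolds priority $j$ infinitely often, and it is valid. ∎

## 8. Computational Meta-theory

The signature is now arbitrary. Fix a run, possibly with external steps.

An *instance* is an occurrence of a process in the run, from its creation until the step that consumes it. The processes that replace it are its *children*. A forwarder and a $\mathsf{close}$ have no children.

For a port $x$ of an instance $u$, the *play* $\pi(u,x)$ is the tree of all later moves on that channel, seen from the side of $u$. It is empty if no move is made. Otherwise its root is the first move, and its subtrees are the plays on the successor channels. Channels identified by a forwarding step count as one from then on. We write $\pi^\perp$ for the play obtained by dualizing every move.

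No move is made on a port of $u$ before $u$ is consumed. The steps of Section 2 therefore give the following facts.

- If $u$ is never consumed, its plays are empty.
- If $u$ is a consumed forwarder, its two plays are dual.
- A port inherited by a child has the same play in the child. This includes the ports of a call.
- The two children of a cut have dual plays on the new channel.
- If $u$ performs $a$ on $x$, then $\pi(u,x)=a(\pi_1,\dots,\pi_s)$, where the $\pi_i$ are the plays of the successor ports.

We now assign a value to each play by means of a game whose positions are the infinite plays. A step of the game passes to an infinite immediate subtree. Prover chooses at ⅋-moves and Refuter at $\otimes$-moves, and all other steps are forced. Prover wins if the dominant polarity of the resulting branch is $\nu$.

This is a parity game with finitely many priorities. On any graph without dead ends, such a game is determined, and each player has one positional strategy that wins from all of that player's winning positions [EJ91, Zie98]. Fix such a strategy for Refuter.

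The *value* of a play is $+1$ if Prover wins from it, $-1$ if Refuter does, and $0$ if it is finite. Values obey these laws.

- Dualizing a play negates its value.
- A move with one successor preserves the value.
- A ⅋-play has value $+1$ if some immediate subtree does. Otherwise it has value $-1$ if some immediate subtree does. Otherwise it has value $0$.
- The same holds for $\otimes$, with $+1$ and $-1$ exchanged.

**Definition 8.1.** Fix a threshold $j$. The root of a nonempty play is *counted*. The children of a counted node are counted, with two exceptions:

- No child of a $j$-reset is counted.
- At a $\otimes$-node whose subtree has value $-1$, only the child selected by Refuter's strategy is counted.

The *size* $\|\pi\|_p\in\mathbb N\cup\{\infty\}$ is the sum of $p$ over the counted nodes.

Size is monotone in $p$. Since the strategy is positional,

$$\|a(\pi_1,\dots,\pi_s)\|_p=p(a)+\sum_{i\text{ counted}}\|\pi_i\|_p. \tag{1}$$

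**Lemma 8.2.**

(a) *If $\pi$ has type $A$ and value at most $0$, and $p$ is $j$-admissible for $A$, then $\|\pi\|_p<\infty$.*

(b) *If an instance $u$ meets $\langle m,q,p,k\rangle$ under a $j$-consistent table, then*

$$\|\pi(u,m)^\perp\|_q\le k+\sum_{x\ne m}\|\pi(u,x)\|_{p_x}.$$

*Proof.* (a) Suppose infinitely many counted nodes have positive weight. By König's lemma, there is an infinite branch $\beta$ of counted nodes, each of which has infinitely many such nodes below it.

The play is infinite, so it has value $-1$. Inductively, every subtree along $\beta$ has value $-1$, and $\beta$ follows Refuter's strategy. So its dominant polarity is $\mu$. It contains no $j$-reset, so its dominant priority is some $d\ge j$.

From some node on, $\beta$ uses only edges of the type graph that it uses infinitely often. These edges form a closed walk, so they are $j$-critical. Take a counted node of positive weight below that node.

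If it lies on $\beta$, it violates clause 1 of Definition 5.1. Otherwise the path to it leaves $\beta$ at a node with two counted children. That node has value $-1$, so it is a ⅋-node, and clause 2 is violated.

(b) The proof is in Appendix A. ∎

Call an instance *bad* if none of its plays has value $+1$ and, in addition, it has a play of value $-1$ or infinitely many descendants.

**Lemma 8.3.** *Every bad instance has a bad child. If the instance performs a $\otimes$-move, the child can be chosen so that the play of its successor port is the selected subtree when the $\otimes$-play has value $-1$.*

*Proof.* An instance that is never consumed is not bad, and neither is a $\mathsf{close}$. A consumed forwarder has opposite values and no descendants, so it is not bad either.

For a call or an action with one continuation, the laws above show that the child has no play of value $+1$. They also show that it has a play of value $-1$ if the parent does. It has infinitely many descendants if the parent does. So the child is bad.

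For a cut whose new channel has nonzero value, choose the child that sees the value $-1$. For a $\otimes$-move of value $-1$, choose the child corresponding to the selected subtree, which has value $-1$. In both cases the other plays of the child are inherited, so it is bad.

In the remaining cases, a cut or a $\otimes$-move, the new ports of both children have finite plays. Neither child has a play of value $+1$. One of them inherits a play of value $-1$ or has infinitely many descendants. ∎

**Theorem 8.4.** *Consider an infinite run of a well-typed process whose calls are to a size-valid program. Then some external channel of that process has a play of value $+1$.*

*Proof.* Otherwise the initial instance is bad. Lemma 8.3 gives an infinite sequence of bad instances, each a child of the previous one. Process terms are finite, so the sequence passes through infinitely many calls. From the first call on, it follows an infinite walk in the call graph.

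Let $v$ be an instance in the sequence that results from unfolding a call to $X$. Let $(j,p,h)$ be the $i$-th level of $X$, and put

$$V_i(v)=h+\sum_x\|\pi(v,x)\|_{p_x},$$

with sizes taken at threshold $j$. By Lemma 8.2(a), this is a natural number.

Let $v'$ be the next such instance. Suppose the edge from $v$ to $v'$ is weak at position $i$. We follow the quantity $h+\sum_x\|\pi(u,x)\|_{p_x}$ through the intermediate instances $u$, with $(p,h)$ updated as in Section 5.

- In (S1) it does not increase, by (1). Unless the move is a reset, the successor plays retained by the chosen child are counted. For $\otimes$ this follows from the choice in Lemma 8.3.
- In (S2) it does not increase, by Lemma 8.2(b) applied to the other child of the cut. The size of the new port is at most $k$ plus the sizes of the dropped ports.

The inequalities at the call now give $V_i(v')\le V_i(v)$. If the edge is strict at position $i$, they give $V_i(v')<V_i(v)$.

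Every edge is decreasing, so the tuples $(V_1,V_2,\dots)$ decrease lexicographically forever. They are tuples of natural numbers of a fixed length, so this is impossible. ∎

**Corollary 8.5 (Strong progress).** *From any configuration of processes over a size-valid program, every sequence of internal steps is finite. A maximal such sequence ends in a configuration that is empty or has an action on an external channel.*

*Proof.* An infinite sequence of internal steps would give an infinite run of one connected component. All external plays of that run are empty, contradicting Theorem 8.4. The second assertion is Lemma 2.1. ∎

## 9. Incompleteness and Forking Signatures

No decidable condition recognizes a maximal compositional class of programs with strong progress [DP22, §13]. Ours has three evident limitations.

- It does not correlate the labels chosen on the two sides of a cut.
- Contracts discard information at a $\otimes$-move on a non-target port and at a ⅋-move on the target.
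- It rejects programs that make progress only under lazy or fair scheduling, as Corollary 8.5 shows.

We also do not claim that size validity contains the thread condition over forking signatures. There the two conditions can be combined, at the cost of locality and polynomial time.

Call a program *jointly valid* if it has a ranking with two properties. First, every edge is decreasing or is weak at all positions. Second, every infinite walk of non-decreasing edges has a valid thread.

**Proposition 9.1.** *Over all signatures, joint validity contains both size validity and the thread condition. It is decidable in PSPACE, and Theorem 8.4 and Corollary 8.5 hold for it.*

*Proof.* Size-valid programs have no non-decreasing edges. Programs satisfying the thread condition can use empty lists.

In the proof of Theorem 8.4, the tuples now never increase lexicographically. So the sequence of bad instances uses only finitely many decreasing edges, and it has a valid thread. The plays along this thread are infinite and hence have value $-1$. By Lemma 8.3, the thread follows Refuter's strategy. Its dominant polarity is therefore $\mu$, a contradiction.

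To decide joint validity, run the procedure of Section 6. When a component has no descent, keep it and check the thread condition on it, which can be done in PSPACE [Dou17]. If all these checks succeed, the resulting ranking witnesses joint validity.

Conversely, no ranking with the first property makes an edge of a kept component decreasing. Otherwise the least witnessing position would give a descent on that component. So the checks are necessary. ∎

## 10. Concluding Remarks

**Related work.** The closest work is [DP22], which supplies the process interpretation, the goal of locality, and Example 3.1. Nollet, Saurin and Tasson [NST18] give a local criterion for μMALL that is stronger than the thread condition. On non-forking signatures, Theorem 7.2 therefore covers it too. Bouncing threads [BDKS22] return from a cut by way of an identity axiom, whereas contracts also describe recursive processes that never reach one. We claim no inclusion between the two criteria.

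Sized types [AP16, SP22] express size relations for mixed induction and coinduction, using indices in the types. Hyvernat [Hyv24] adapts the size-change principle to mixed types in a functional language. Dagnino and Padovani [DaP24] use measures in an infinitary linear logic for sessions, aiming at fair termination.

Several of our tools are borrowed.

- Linear potentials inferred by linear programming come from Hofmann and Jost [HJ03]. Das, Hoffmann and Pfenning [DHP18] attached potentials to session messages.
- The greedy construction of lexicographic rankings follows Alias et al. [ADFG10].
- Counting up to a reset is modelled on the signatures of Streett and Emerson [SE89].
- Following a branch of false sequents is the standard soundness argument for infinite proofs. It is used for cut elimination in [BDS16]; see also Curzi and Leigh [CL26].
- Closed components resemble the thread preservers of Ben-Amram and Lee [BL07]. Berardi et al. [BdO26] study traces that never merge, while our steady threads neither merge nor split.

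For the FS guard condition alone, Corollary 7.4 can also be obtained from emptiness of Streett automata, and local certificates from the measures of Klarlund and Kozen [KK91]. We claim no novelty for that special case.

**Our contribution.** To our knowledge, size validity is the first local, polynomial-time condition that accepts all FS-guarded programs together with programs whose recursion depends on sizes across cuts. It applies to multiplicative session types as well.

**Future work.** Natural next steps are exponentials, contracts that retain information through $\otimes$ on inputs, and a local condition containing the thread condition over forking signatures.

## Appendix A. Proof of Lemma 8.2(b)

For $T\in\mathbb N$, let $\|\pi\|^T_p$ be the total weight of the counted moves made during the first $T$ steps of the run. Which nodes are counted is still determined by the complete play.

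These truncated sizes are finite, and their supremum is $\|\pi\|_p$. The identities between plays listed in Section 8 preserve the times of moves. Equation (1) holds for truncated sizes whenever the root move is made within $T$ steps. It therefore suffices to prove, for each $T$,

$$\|\pi(u,m)^\perp\|^T_q\le k+\sum_{x\ne m}\|\pi(u,x)\|^T_{p_x}. \tag{2}$$

If $u$ is not consumed within $T$ steps, the left side is $0$. For the other instances we use downward induction on the step that consumes $u$. We may thus assume (2) for the children of $u$, with any contract they meet under the table.

**Case (C1).** We have $\pi(u,m)^\perp=\pi(u,x)$ and $q\le p_x$.

**Case (C2).** By consistency, the child meets the table entry $\langle m,q',p',k'\rangle$. It has the same plays as $u$. Now (2) follows from $q\le q'$, $p'\le p$ and $k'\le k$.

**Case (C3).** Let $u_1$ and $u_2$ be the instances of $P$ and $Q$. Let $\Sigma_1$ and $\Sigma_2$ be the parts of the sum in (2) over the ports they inherit. The induction hypotheses give

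$$\|\pi(u,m)^\perp\|^T_q\le k_1+\Sigma_1+\|\pi(u_1,z)\|^T_r,\qquad \|\pi(u_2,z)^\perp\|^T_r\le k_2+\Sigma_2.$$

Since $\pi(u_1,z)=\pi(u_2,z)^\perp$ and $k_1+k_2\le k$, we obtain (2).

**Case (C4).** Apply the induction hypothesis to the child containing $m$. A successor port keeps the weight $p_x$ only when $a$ is neither a reset nor a $\otimes$-move, and then its play is counted. By (1), $p_x(a)$ plus the truncated sizes of the child's successor ports is at most $\|\pi(u,x)\|^T_{p_x}$. Ports given to another child contribute nonnegative terms to the right side of (2).

**Case (C5).** If $b$ is a reset or has no successor, the left side of (2) is $q(b)\le k$. If $a$ is a ⅋-move, then $q=0$ and the left side is $0$.

Otherwise, let $u_i$ be the child holding $m_i$. By (1), the left side is at most

$$q(b)+\sum_i\|\pi(u_i,m_i)^\perp\|^T_q.$$

The children inherit disjoint sets of ports. Summing their induction hypotheses and using $q(b)+\sum_i k_i\le k$ gives (2). ∎
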